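# Angle Sums and Volumes of Spherical Simplices

Claude

*Autonomous unpublished manuscript*

**Abstract**

*It is shown that, in every dimension, the regular simplex minimizes the ratio of the vertex angle sum to the volume in two classes of spherical simplices: those with bounded edge lengths, and those whose vertices are at bounded distance from the center. This gives a simplex bound for the number of vertices in a triangulation of the sphere. Both are special cases of an inequality which would imply the conjectured simplex bound for coverings of the sphere. The covering conjecture itself is not proved.*

## §1. Introduction

**1.1.** By Girard's formula, the angle sum of a spherical triangle exceeds π by its area. Thus the ratio of the angle sum to the area is smallest when the area is largest. Summing over a triangulation, one obtains Fejes Tóth's lower bound for the number of equal caps needed to cover the 2-sphere [FT]. In higher dimensions the angle sum no longer determines the volume. This paper gives a direct comparison of the two quantities.

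We first fix some notation. Let $n\ge2$ and $N=n+1$. A spherical n-simplex σ has linearly independent vertices $v_1,\dots,v_N\in S^n$. Let $V(\sigma)$ be its volume and $A(\sigma)$ the sum of its solid angles at the vertices, normalized so that the whole sphere and the full angle have measure 1. The *center* of σ is the unique point $z\in S^n$ such that $(z,v_i)>0$ for all $i$ and the central projection of σ to the tangent hyperplane at $z$ has centroid $z$ (see §2.1). The regular simplex of edge length ℓ is denoted by $\sigma_\ell$ and its circumradius by $r_\ell$. We assume throughout that

$$-1/(n+1)\le\cos\ell<1,$$

so that $\sigma_\ell$ is no larger than a cell of the regular tiling of $S^n$ by $n+2$ simplices.

The simplex bound conjecture for coverings says that a covering of $S^n$ by caps of radius $r_\ell$ has at least $A(\sigma_\ell)/V(\sigma_\ell)$ members (see [FT], [Bo2] for the background). By passing to a Delaunay triangulation, it would follow from the inequality

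$$\frac{A(\sigma)}{V(\sigma)}\ \ge\ \frac{A(\sigma_\ell)}{V(\sigma_\ell)}\tag{1.1}$$

for all simplices σ contained in a cap of radius $r_\ell$. We prove two cases of it.

**Theorem 1.1.** *Suppose a spherical n-simplex σ satisfies one of the following conditions:*

*(a) all edges of σ have length at most ℓ;*

*(b) all vertices of σ are within distance $r_\ell$ of its center.*

*Then (1.1) holds, with equality only if σ is congruent to $\sigma_\ell$.*

**Corollary 1.2.** *A geodesic triangulation of $S^n$ whose edges have length at most ℓ has at least $A(\sigma_\ell)/V(\sigma_\ell)$ vertices. Equality holds exactly when all its n-simplices are congruent to $\sigma_\ell$. The same lower bound holds for the number of facets of a simple convex polytope in $\mathbf R^{n+1}$ whose dihedral angles are at least $\pi-\ell$.*

The bound for triangulations is attained by the boundaries of the regular simplex and the regular cross-polytope in every dimension, and by those of the icosahedron and the 600-cell.

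By part (b), inequality (1.1) holds for every simplex of circumradius at most $r_\ell$ whose center is its circumcenter. A Delaunay simplex of a covering need not satisfy either (a) or (b). For this reason Theorem 1.1 falls short of the covering conjecture.

**1.2.** Both $A(\sigma)$ and $V(\sigma)$ are Gaussian integrals, and Theorem 1.1 comes from a statement about matrices. Let $\Omega_k$ be the set of vectors in $\mathbf R^N$ with exactly $k$ negative coordinates. For a positive definite matrix $G$, put

$$I_k(G)=\int_{\Omega_k}e^{-x^tGx/2}\,dx .$$

Let $\mathbf 1=(1,\dots,1)^t$ and $G_b=Id+b\,\mathbf 1\mathbf 1^t$. Note that $G_b$ is positive definite for $b\ge-1/(N+1)$.

**Theorem 1.3.** *Let $b\ge-1/(N+1)$ and let $G=G_b+E$ be symmetric and positive definite. Suppose that either*

*(a) $E_{ii}=0$ and $E_{ij}\ge0$ for all $i,j$, or*

*(b) $E\mathbf 1=0$ and $E_{ii}\le0$ for all $i$.*

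*Then $I_1(G)/I_0(G)\ge I_1(G_b)/I_0(G_b)$, with equality only if $E=0$.*

The proof rests on the following property of the regular simplex. Call a vector *ordered* if $x_1\le\dots\le x_N$. Let $P_k$ be the probability measure on the ordered vectors in $\Omega_k$ with density proportional to $e^{-x^tG_bx/2}$.

**Theorem 1.4.** *For $b\ge-1/(N+1)$, there are random vectors $x$ and $x'$ on one probability space, with laws $P_0$ and $P_1$, so that $u=x'-x$ almost surely satisfies*

$$u_1<u_2\le u_3\le\dots\le u_N\qquad\text{and}\qquad u_1+\dots+u_N<0 .$$

**1.3.** The Euclidean counterpart of (1.1) is the theorem of Coxeter, Few and Rogers [CFR]. We take from their proof the idea of averaging over all labelings of the vertices. In Euclidean space the volume has constant density in barycentric coordinates, and Jensen's inequality finishes the argument. On the sphere, Jensen's inequality moves the integrals for $A$ and $V$ in the same direction, so it does not control their ratio. We replace it by a monotonicity property of the average.

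The simplex bound for packings in spaces of constant curvature is due to Böröczky [Bo1]. A conjecture on angle sums related to (1.1) appears in [DLMZ, Remark 2]. For $n=3$, Korotov [Ko] uses the same Gaussian integrals to prove extremal properties of the 600-cell. He reports that the ratio $A/V$ also occurs in recent work of Ivanov and of Aquila. We have not seen those papers and claim no priority in dimension 3.

The comparison of a point with its image under a transposition, used in §3, is familiar from the theory of Schur-convex functions [MO]. Lemma 4.1 is an analogue, for the gaps between order statistics, of Efron's monotonicity theorem [Ef].

**1.4.** In §2, we recall the integral formulas and deduce Theorem 1.1 and Corollary 1.2 from Theorem 1.3. In §3, we derive Theorem 1.3 from Theorem 1.4, which is then proved in §4.

## §2. Preliminaries on Spherical Simplices and Quantiles

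The standard inner product is denoted by $(x,y)$ and the standard basis by $e_1,\dots,e_N$.

**2.1. The Center of a Simplex**

On the open cone where all $(z,v_i)>0$, the function $\sum_i\log(z,v_i)-N|z|^2/2$ is strictly concave. It tends to $-\infty$ at the boundary and at infinity. Thus it has exactly one critical point, which is characterized by

$$\sum_{i=1}^N\frac{v_i}{(z,v_i)}=Nz.\tag{2.1}$$

Taking the inner product with $z$ gives $|z|=1$. The points $v_i/(z,v_i)$ are the vertices of the central projection of σ. So the center exists and is unique.

**2.2. Gram Matrices, Volume and Angles**

The volume formula in the next lemma is classical (see [Ao]).

**Lemma 2.1.** *Let $w_i$ be a positive multiple of $v_i$ for each $i$, and let $G=[(w_i,w_j)]$. Then*

$$A(\sigma)/V(\sigma)=N+I_1(G)/I_0(G).$$

**Proof.** Let $K$ be the cone over σ. Then $V(\sigma)$ is the standard Gaussian measure of $K$, and the solid angle at $v_i$ is that of $K+\mathbf Rv_i$. Write a point of $\mathbf R^N$ as $\sum x_jw_j$. The Gaussian measure becomes $c\,e^{-x^tGx/2}dx$, where $c=(2\pi)^{-N/2}\sqrt{\det G}$. The cone $K$ becomes $\Omega_0$, and $K+\mathbf Rv_i$ becomes $\{x\mid x_j\ge0\text{ for }j\ne i\}$. Hence $V(\sigma)=cI_0(G)$ and $A(\sigma)=c(NI_0(G)+I_1(G))$. QED

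**2.3. A Proof of Theorem 1.1 and Corollary 1.2 Assuming Theorem 1.3**

Put $b=\cos\ell/(1-\cos\ell)$. The assumption on ℓ says that $b\ge-1/(N+1)$. The vertices of $\sigma_\ell$, multiplied by $\sqrt{1+b}$, have Gram matrix $G_b$. Since their sum points to the circumcenter,

$$\cos^2r_\ell=\frac{b+1/N}{1+b}.\tag{2.2}$$

In case (a), take $w_i=\sqrt{1+b}\;v_i$. Then $G_{ii}=1+b$, and $G_{ij}\ge(1+b)\cos\ell=b$ for $i\neq j$. So $E=G-G_b$ satisfies condition (a) of Theorem 1.3.

In case (b), let $z$ be the center and take $w_i=\sqrt{b+1/N}\;v_i/(z,v_i)$. By (2.1), each row sum of $G$ is $1+Nb$, which is also the row sum of $G_b$. By (2.2),

$$G_{ii}=(b+1/N)/(z,v_i)^2\le1+b.$$

So $E$ satisfies condition (b) of Theorem 1.3.

In both cases (1.1) follows from Theorem 1.3 and Lemma 2.1. Equality forces $G=G_b$, and then σ is congruent to $\sigma_\ell$.

For the corollary, sum over the n-simplices of the triangulation. We have $\sum V(\sigma)=1$, while $\sum A(\sigma)$ is the number of vertices. Thus the bound and its equality case follow from Theorem 1.1(a). Finally, the normal fan of a simple polytope cuts $S^n$ in a geodesic triangulation. Its vertices correspond to the facets, and its edge lengths are π minus the dihedral angles. QED

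**2.4. Comparison of Quantiles**

The quantile function of a law on $(0,\infty)$ with distribution function Φ is $Q(p)=\inf\{s\mid\Phi(s)\ge p\}$, for $0<p<1$. If $U$ is uniform on $(0,1)$, then $Q(U)$ has the given law. We will use the following standard fact.

**Lemma 2.2.** *Let $f_1>0$ and $f_2$ be probability densities on $(0,\infty)$ with quantile functions $Q_1$ and $Q_2$. If $f_2/f_1$ is non-decreasing, then $Q_1\le Q_2$.*

Indeed, $f_2-f_1$ has integral zero and can change sign only from negative to positive. So $\int_0^sf_2\le\int_0^sf_1$ for all $s$.

## §3. A Proof of Theorem 1.3 Assuming Theorem 1.4

For a permutation π of $\{1,\dots,N\}$, let $E^\pi=[E_{\pi(i)\pi(j)}]$ and $q_\pi(x)=x^tE^\pi x$. Define

$$F(x)=\frac1{N!}\sum_\pi e^{-q_\pi(x)/2}.$$

The function $F$ is positive, real analytic and symmetric in the coordinates. The sets $\Omega_k$ and the form $x^tG_bx$ are invariant under permutations. Therefore

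$$I_k(G)/I_k(G_b)=\int F\,dP_k.\tag{3.1}$$

We will show that $F(x')\ge F(x)$ for the pair in Theorem 1.4.

**3.1.** The main step is the following.

**Proposition 3.1.** *Suppose $E$ satisfies (a) or (b). If $x$ and $v$ are ordered vectors and $\sum v_i=0$, then $(v,\nabla F(x))\ge0$. Consequently $F(x+v)\ge F(x)$.*

**Proof.** Fix $x$ and consider the weighted average

$$B=\frac{\sum_\pi e^{-q_\pi(x)/2}E^\pi}{\sum_\pi e^{-q_\pi(x)/2}} .$$

Conditions (a) and (b) are convex and invariant under permutations. So the symmetric matrix $B$ satisfies the same condition as $E$. Differentiation gives

$$\nabla F(x)=-F(x)\,Bx.\tag{3.2}$$

Let $j>k$, and let

$$\bar x=x-(x_j-x_k)(e_j-e_k)$$

be the vector obtained by exchanging $x_j$ and $x_k$. Composing π with the transposition $(jk)$ exchanges $q_\pi(x)$ and $q_\pi(\bar x)$. Hence

$$\sum_\pi e^{-q_\pi(x)/2}\big(q_\pi(x)-q_\pi(\bar x)\big)=\frac12\sum_\pi\big(e^{-q_\pi(x)/2}-e^{-q_\pi(\bar x)/2}\big)\big(q_\pi(x)-q_\pi(\bar x)\big)\le0 .$$

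This says that $x^tBx\le\bar x^tB\bar x$. If $x_j>x_k$, we expand and divide by $2(x_j-x_k)$ to obtain

$$(Bx)_j-(Bx)_k\le\tfrac12(x_j-x_k)(B_{jj}+B_{kk}-2B_{jk}).\tag{3.3}$$

If $x_j=x_k$, both sides of (3.3) vanish, by (3.2) and the symmetry of $F$.

Put $c_{jk}=(v_j-v_k)(x_j-x_k)\ge0$. Multiply (3.3) by $v_j-v_k\ge0$ and sum over $j>k$. Since $\sum v_i=0$, the result is

$$N\,v^tBx\le\frac12\sum_{j>k}(B_{jj}+B_{kk})c_{jk}-\sum_{j>k}B_{jk}c_{jk}.\tag{3.4}$$

In case (a), the first sum vanishes and the second is non-negative. Thus $v^tBx\le0$.

In case (b), the first sum is non-positive. Since $B\mathbf 1=0$, the second is

$$\sum_{j>k}B_{jk}c_{jk}=\sum_j(B\mathbf 1)_jv_jx_j-v^tBx=-v^tBx .$$

Thus (3.4) gives $(N-1)\,v^tBx\le0$.

By (3.2), the first assertion holds in both cases. The second follows by applying it at the ordered vectors $x+\tau v$ for $0\le\tau\le1$. QED

**3.2.** Next we allow the sum of the coordinates to decrease. From (3.2) we read off two facts.

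(3.5) In case (a), $\partial_iF(x)\le0$ whenever $x_j\ge0$ for all $j\ne i$.

(3.6) In case (b), $F(x+\tau\mathbf 1)=F(x)$ for all real τ.

**Lemma 3.2.** *Suppose $E$ satisfies (a) or (b). Let $x\in\Omega_0$ and $u$ be ordered vectors with $\sum u_i\le0$ and $x_i+u_i\ge0$ for $i\ge2$. Then $F(x+u)\ge F(x)$.*

**Proof.** In case (b), apply Proposition 3.1 to $v=u-N^{-1}(\sum u_i)\mathbf 1$ and use (3.6).

In case (a), we may assume $u\ne0$. Write $u=u^++u^-$, where $u_i^+=\max(u_i,0)$ and $u^-_i=\min(u_i,0)$. Both vectors are ordered. Since $\sum u_i\le0$, there is $\theta\in[0,1]$ so that the ordered vector $v=u^++\theta u^-$ has coordinate sum zero. Put $y=x+(1-\theta)u^-$. Then $y$ is ordered, $y_i\le x_i$ for all $i$, and

$$y_i\ge\min(x_i,x_i+u_i)\ge0\qquad\text{for } i\ge2.$$

Move from $x$ to $y$ by lowering the coordinates one at a time, leaving the first coordinate to the end. By (3.5), we get $F(y)\ge F(x)$. By Proposition 3.1, $F(x+u)=F(y+v)\ge F(y)$. QED

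**3.3.** We now prove Theorem 1.3. Let $x,x'$ be as in Theorem 1.4. Since $x'$ is an ordered vector in $\Omega_1$, we have $x'_i\ge0$ for $i\ge2$. By Lemma 3.2, $F(x')\ge F(x)$ almost surely. Taking expectations and using (3.1), we obtain

$$I_1(G)/I_1(G_b)\ge I_0(G)/I_0(G_b),$$

which is the required inequality.

Suppose equality holds. Then $F(x')=F(x)$ almost surely. By the two strict inequalities in Theorem 1.4, Lemma 3.2 also applies to $u+\eta e_1$ for small $\eta>0$. Thus $F(x'+\eta e_1)\ge F(x)=F(x')$, and so $\partial_1F(x')\ge0$.

On the other hand, $\partial_1F(x')\le0$. In case (a) this is (3.5). In case (b) it follows from (3.6) and Proposition 3.1 with $v=N^{-1}\mathbf 1-e_1$.

Therefore the analytic function $\partial_1F$ vanishes on a set of positive measure, and hence everywhere. By symmetry, $F$ is constant. For any $y\in\mathbf R^N$, the function $\sum_\pi e^{-\tau q_\pi(y)/2}$ is then constant in $\tau\ge0$. Its second derivative at $0$ gives $\sum_\pi q_\pi(y)^2=0$. Thus $E=0$. QED

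## §4. A Proof of Theorem 1.4

For $k\ge1$ and $S>0$, let $\mu_k^S$ be the probability measure on

$$\{y\in\mathbf R^k\mid 0\le y_1\le\dots\le y_k,\ \ y_1+\dots+y_k=S\}$$

with density proportional to $e^{-|y|^2/2}$. Let $p_k$ be the $k$-fold convolution of the function $e^{-s^2/2}$ on $(0,\infty)$, and put

$$g_k(S)=e^{S^2/2k}p_k(S).$$

Under the measure $e^{-|y|^2/2}dy$ on ordered non-negative vectors, the coordinate sum has density $p_k/k!$. The conditional law of $y$, given that the sum is $S$, is $\mu_k^S$.

We will use twice the following property of a positive log-concave function $h$ on $(0,\infty)$, extended by zero to the left.

(4.1) For each $\delta\ge0$, the ratio $h(s-\delta)/h(s)$ is non-decreasing in $s>0$.

**4.1.** The first step is to couple the measures $\mu_k^S$ for all $S$.

**Lemma 4.1.** *The function $g_k$ is log-concave on $(0,\infty)$. Furthermore, there are random vectors $Y_k(S)$ with laws $\mu_k^S$, depending continuously on $S>0$, so that $Y_k(S')-Y_k(S)$ is ordered and non-negative whenever $S\le S'$.*

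**Proof.** We use induction on $k$. For $k=1$, we have $g_1=1$ and take $Y_1(S)=S$.

Let $k\ge2$. Write an ordered non-negative vector of sum $S$ as

$$y=(m,\ m+\tilde y_1,\dots,m+\tilde y_{k-1}),$$

where $\tilde y$ is ordered and non-negative with sum $X=S-km$. Then

$$|y|^2=|\tilde y|^2+2mX+km^2=|\tilde y|^2+(S^2-X^2)/k.$$

Thus under $\mu_k^S$, the variable $X$ has density on $(0,S)$ proportional to

$$h(X)=p_{k-1}(X)e^{X^2/2k}=g_{k-1}(X)\,e^{-X^2/(2k(k-1))},$$

and the conditional law of $\tilde y$ given $X$ is $\mu^X_{k-1}$. The same substitution shows that

$$g_k(S)=\int_0^Sh(X)\,dX.$$

Here the $k$ choices for the position of the smallest coordinate cancel the factor in $|dm|=|dX|/k$.

By the induction hypothesis, $h$ is log-concave. By (4.1), the function

$$\frac{g_k(S)}{h(S)}=\int_0^\infty\frac{h(S-\delta)}{h(S)}\,d\delta$$

is non-decreasing. Hence $(\log g_k)'=h/g_k$ is non-increasing, and $g_k$ is log-concave.

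Let $U$ be uniform on $(0,1)$ and independent of the family $Y_{k-1}$. Define $X(S)\in(0,S)$ by $g_k(X(S))=Ug_k(S)$. Then $X(S)$ has the law found above. Logarithmic differentiation gives

$$0<\frac{dX}{dS}=\frac{(\log g_k)'(S)}{(\log g_k)'(X(S))}\le1 .$$

Therefore both $X(S)$ and $m(S)=(S-X(S))/k$ are non-decreasing. The vector

$$Y_k(S)=m(S)\,(1,\dots,1)+\big(0,\ Y_{k-1}(X(S))\big)$$

has law $\mu_k^S$. Its increments are ordered and non-negative by the induction hypothesis. QED

**4.2.** We now describe $P_0$ and $P_1$ in the same terms. Recall that $n=N-1$. Write ordered vectors $x\in\Omega_0$ and $x'\in\Omega_1$ as

$$x=m\mathbf 1+(0,y),\qquad x'=(-s,y').\tag{4.2}$$

Here $m\ge0$ and $s>0$, and $y,y'\in\mathbf R^n$ are ordered and non-negative. Let $X$ and $X'$ be the coordinate sums of $y$ and $y'$. A direct calculation gives

$$x^tG_bx=|y|^2+bX^2+2(1+Nb)mX+N(1+Nb)m^2,$$

$$x'^{\,t}G_bx'=|y'|^2+bX'^2-2bsX'+(1+b)s^2 .$$

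Put

$$\beta=b+1/n,\qquad \lambda=(1+Nb)m,\qquad\lambda'=-bs.$$

Note that $\beta>0$ and $1+Nb>0$. For real $a$, let $\nu_a$ be the probability measure on $(0,\infty)$ with density

$$L(a)^{-1}g_n(\xi)\,e^{-\beta\xi^2/2-a\xi},$$

where $L(a)$ is the normalizing constant. Let $Q_a$ be its quantile function. The two formulas for the quadratic form yield the following descriptions.

(4.3) Under $P_0$, the variable $m$ has density proportional to $L(\lambda)e^{-N(1+Nb)m^2/2}$. Given $m$, the law of $X$ is $\nu_\lambda$. Given $m$ and $X$, the law of $y$ is $\mu_n^X$.

(4.4) Under $P_1$, the variable $s$ has density proportional to $L(\lambda')e^{-(1+b)s^2/2}$. Given $s$, the law of $X'$ is $\nu_{\lambda'}$. Given $s$ and $X'$, the law of $y'$ is $\mu_n^{X'}$.

**Lemma 4.2.** *If $a'\le a$, then $Q_a\le Q_{a'}\le Q_a+(a-a')/\beta$.*

**Proof.** The density of $\nu_{a'}$ divided by that of $\nu_a$ is proportional to $e^{(a-a')\xi}$. So the first inequality follows from Lemma 2.2.

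For the second, translate $\nu_a$ to the right by $\delta=(a-a')/\beta$. The translated density is proportional to $g_n(\xi-\delta)e^{-\beta\xi^2/2-a'\xi}$. Its ratio to the density of $\nu_{a'}$ is proportional to $g_n(\xi-\delta)/g_n(\xi)$. This is non-decreasing by Lemma 4.1 and (4.1), and Lemma 2.2 applies again. QED

**4.3.** We construct the pair $x,x'$ in three steps.

First, we couple $m$ and $s$ so that $\lambda'\le\lambda$. If $b\ge0$, any coupling will do, since $\lambda'\le0\le\lambda$. If $b<0$, then by (4.3) and (4.4), the variables λ and $\lambda'$ have densities on $(0,\infty)$ proportional to

$$L(a)\exp\Big(-\frac{Na^2}{2(1+Nb)}\Big)\qquad\text{and}\qquad L(a)\exp\Big(-\frac{(1+b)a^2}{2b^2}\Big).$$

The first divided by the second is non-decreasing exactly when $Nb^2\le(1+b)(1+Nb)$. This is the assumption $b\ge-1/(N+1)$. By Lemma 2.2, evaluating the two quantile functions at one uniform variable gives $\lambda'\le\lambda$.

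Second, take a uniform variable $U$ on $(0,1)$ independent of $(m,s)$, and put $X=Q_\lambda(U)$ and $X'=Q_{\lambda'}(U)$. Since $1+Nb<N\beta$ and $b<\beta$, Lemma 4.2 gives

$$0\le X'-X\le\frac{(1+Nb)m+bs}{\beta}<Nm+s.\tag{4.5}$$

Third, take the family $Y_n$ of Lemma 4.1, independent of $(m,s,U)$. Put $y=Y_n(X)$ and $y'=Y_n(X')$, and define $x,x'$ by (4.2). By (4.3) and (4.4), these vectors have laws $P_0$ and $P_1$.

Since $X\le X'$, the vector $w=y'-y$ is ordered and non-negative. We have

$$u=x'-x=(-s,w_1,\dots,w_n)-m\mathbf 1 .$$

As $s>0$, it follows that $u_1<u_2\le\dots\le u_N$. Finally,

$$u_1+\dots+u_N=X'-X-s-Nm<0$$

by (4.5). QED
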